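\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\dist}[1]{\langle #1\rangle}
\newcommand{\dimh}{\dim_{\mathrm H}}

\title[Thin windows in the Lagrange spectrum]{Thin windows in the $d$-dimensional Lagrange spectrum via P\'olya's orchard}
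\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Ward: the points of $\R^d$ with best approximation constant in $[\varepsilon,\varepsilon(1+\delta\varepsilon^d)]$ form a set of positive Hausdorff dimension, for a fixed $\delta$ and all small $\varepsilon$, and the dimension tends to $d$ if $\delta\to\infty$ as $\varepsilon\to0$. The proof works for every norm and every $d\geq1$. Its main step is to move away from a rational point along one straight line, chosen as in P\'olya's orchard problem.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 1$ and equip $\R^d$ with a norm $\|\cdot\|$. Write $\dist{\by}:=\min_{\bp\in\Z^d}\|\by-\bp\|$. The \textit{best approximation constant} of $\bx\in\R^d$ and the \textit{$d$-dimensional Lagrange spectrum} are
\[
\Theta_d(\bx):=\liminf_{q\to\infty}q^{1/d}\dist{q\bx}
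\qquad\text{and}\qquad
\cL_d:=\{\Theta_d(\bx):\bx\in\R^d\}.
\]
For $d=1$, continued fractions describe the spectrum near the origin:
\begin{itemize}
\item $\cL_1$ contains an interval with left endpoint $0$, known as Hall's ray \cite{Hall};
\item $\dimh\{x:\Theta_1(x)=\varepsilon\}\to1$ as $\varepsilon\to0$, by Moreira \cite{Moreira}.
\end{itemize}

\subsection{The spectrum in higher dimensions}
For $\varepsilon,\delta>0$ put
\[
S(\varepsilon,\delta):=\left\{\bx\in\R^d:\varepsilon\leq\Theta_d(\bx)\leq\varepsilon(1+\delta\varepsilon^d)\right\}.
\]
Building on \cite{AM}, Akhunzhanov \cite{Akh} showed that $\cL_d$ meets $[\varepsilon,\varepsilon(1+\delta\varepsilon^{1+1/d})]$ for a fixed $\delta$ and all small $\varepsilon$. For $d\geq2$, Kleinbock \cite{Kleinbock} showed that the closure of $\cL_d$ is an interval. The subject of this note is the following theorem, which Ward \cite[Theorem 1.1]{Ward} proved for the Euclidean norm.

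\begin{theorem}\label{main}
For every $d\geq1$ and every norm on $\R^d$ there are $C,\delta>0$ such that
\[
\dimh S(\varepsilon,\delta)>0\qquad\text{for all }0<\varepsilon<C.
\]
In particular, $\cL_d$ meets $[\varepsilon,\varepsilon(1+\delta\varepsilon^d)]$ for these $\varepsilon$. Moreover, if $\Delta:\R_+\to\R_+$ satisfies $\Delta(\varepsilon)\to\infty$ as $\varepsilon\to0$, then
\[
\lim_{\varepsilon\to0}\dimh S(\varepsilon,\Delta(\varepsilon))=d.
\]
\end{theorem}

\begin{remark}
More is now known. Cheung, Wang and Zhang \cite{CWZ} found a Hall's ray in $\cL_2$. Wei and Yang \cite[Theorem 1.2]{WY} showed, for all $d\geq2$, all norms and also with weights, that the level sets $\{\Theta_d=\varepsilon\}$ have dimension tending to $d$. Their result implies Theorem~\ref{main} for $d\geq2$, and we neither use it nor recover it. Our contribution is a simpler proof of Theorem~\ref{main}.
\end{remark}

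As in \cite{Ward}, and in earlier work on exact approximation \cite{Bugeaud,BdS}, we build a Cantor set using two kinds of step. Regular steps keep away from rational points by the standard Simplex Lemma argument \cite{KTV,BFKRW}. An exceptional step finds a nearby rational point $\bp_0/q_0$ by Dirichlet's theorem, again as in \cite{Ward}, and passes to a small cube at distance just over $\varepsilon q_0^{-1-1/d}$ from it. The difficulty is to keep this cube away from all other rational points with denominator up to about $\varepsilon^{-d}q_0$.

Ward achieves this by descending, one scale at a time, onto a surface made of spherical caps. Wei and Yang, who need arbitrarily high precision, select $\bp_0/q_0$ by lattice point counting and averaging, and then run a multiscale construction on the boundary of a ball. We treat all the denominators at once. If $\bx=\bp_0/q_0+\tau\bu$, then
\[
q\bx-\bp=\bw+q\tau\bu\qquad\text{with}\quad\bw\in\Lambda:=\Z^d+\Z\,\tfrac{\bp_0}{q_0}.
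\]
So we only need a direction $\bu$ in which one can see far from the origin when a small ball is placed at each nonzero point of $\Lambda$. This is P\'olya's orchard problem \cite{Polya}, and a union bound supplies the direction. The lattice $\Lambda$ is the Farey lattice of Cheung and Chevallier \cite{Cheung,CC}, and the bound we use for its shortest vector is a familiar property of best approximations. Such a bound is also used in \cite{WY}, to handle denominators up to about $\varepsilon^{-1}q_0$. It is the choice of $\bu$ that takes us to $\varepsilon^{-d}q_0$.

The only results we quote without proof are Dirichlet's theorem and the Mass Distribution Principle.

\section{Reduction to a fixed base}

Let $|\cdot|$ denote the supremum norm. We work in base $M$, where $M$ is an even integer such that
\begin{equation}\label{eq:M}
M\geq8d\qquad\text{and}\qquad M^{-1}|\by|\leq\|\by\|\leq M|\by|\quad\text{for all }\by\in\R^d.
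\end{equation}
Every sufficiently large even integer qualifies.

\begin{theorem}\label{thm:base}
For each such $M$ there are $\delta_M,\varepsilon_M>0$ such that
\[
\dimh S(\varepsilon,\delta_M)\geq d-\frac{\log2}{\log M}\qquad\text{for all }0<\varepsilon<\varepsilon_M.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} via Theorem~\ref{thm:base}]
The lower bound is at least $d-\frac13>0$, so any one $M$ gives the first assertion. If $\Delta(\varepsilon)\to\infty$, then for each $M$ we have $S(\varepsilon,\Delta(\varepsilon))\supseteq S(\varepsilon,\delta_M)$ for all small $\varepsilon$. Hence $\liminf_{\varepsilon\to0}\dimh S(\varepsilon,\Delta(\varepsilon))\geq d-\log2/\log M$. Now let $M\to\infty$.
\end{proof}

\section{Preliminaries for Theorem~\ref{thm:base}}

\subsection{Three classical facts}
\textit{Dirichlet's theorem} \cite[Chapter II]{Schmidt} says that for $\ba\in\R^d$ and $K\in\N$ there are an integer $1\leq q\leq K^d$ and $\bp\in\Z^d$ with $|q\ba-\bp|<1/K$.

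The \textit{Mass Distribution Principle} \cite[Chapter 4]{Falconer} says that if a compact set $\cK$ carries a probability measure $\mu$ with $\mu(U)=O((\operatorname{diam}U)^s)$ for all small balls $U$, then $\dimh\cK\geq s$.

The third fact goes back to Davenport and Schmidt; see \cite{KTV}.

\begin{lemma*}[Simplex Lemma]
If $E\subset\R^d$ is convex and has volume at most $1/(d!\,Q^{d+1})$, then some affine hyperplane contains every rational point $\bp/q\in E$ with $1\leq q<Q$.
\end{lemma*}

\begin{proof}
Otherwise $E$ contains a nondegenerate simplex with vertices $\bp_i/q_i$, $0\leq i\leq d$, where $q_i<Q$. Its volume is a positive integer divided by $d!\,q_0\cdots q_d$, and so exceeds the volume of $E$.
\end{proof}

\subsection{A visibility lemma}
The next lemma is a form of the well-known lower bound in the orchard problem.

\begin{lemma}\label{lem:orchard}
There is $c\in(0,1]$, depending only on $d$ and the norm, with the following property. Let $\Lambda\subset\R^d$ be a lattice whose nonzero vectors have norm at least $\lambda$, and let $0<\rho\leq\lambda/2$. Then there is $\bu$ with $\|\bu\|=1$ such that
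\[
\|\bw+t\bu\|\geq\rho\qquad\text{for all }\bw\in\Lambda\setminus\{0\}\text{ and }0\leq t\leq c\lambda^d\rho^{1-d}.
\]
\end{lemma}

\begin{proof}
By scaling, assume $\lambda=1$, and put $T=c\rho^{1-d}$. Implied constants depend only on $d$ and the norm. Take $\bv$ uniformly at random in the unit ball and let $\bu=\bv/\|\bv\|$.

Say that $\bw\in\Lambda\setminus\{0\}$ \textit{blocks} $\bu$ if $\|\bw+t\bu\|<\rho$ for some $t\in[0,T]$. In that case $t>\|\bw\|-\rho\geq\|\bw\|/2$. So $\|\bw\|<2T$, and $\bu$, hence also $\bv$, lies within $\rho/t<2\rho/\|\bw\|$ of the line $\R\bw$. Thus a given $\bw$ blocks $\bu$ with probability $O((\rho/\|\bw\|)^{d-1})$.

The open balls of radius $\frac12$ about the points of $\Lambda$ are disjoint. Comparing volumes, for each integer $k\geq1$ there are $O(k^{d-1})$ points of $\Lambda$ with $k\leq\|\bw\|<k+1$. Together these block $\bu$ with probability $O(\rho^{d-1})$. Summing over $1\leq k\leq2T$, we find that $\bu$ is blocked with probability $O(T\rho^{d-1})=O(c)$. This is less than $1$ if $c$ is small enough.
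\end{proof}

\section{Proof of Theorem~\ref{thm:base}}

Fix an even integer $M$ satisfying \eqref{eq:M}, and for $n\geq0$ set
\[
\gamma:=M^{-4},\qquad Q_n:=M^{nd/(d+1)},\qquad\text{so that}\quad Q_n^{-1-1/d}=M^{-n}.
\]
A \textit{cube of level $n$} is a set $M^{-n-2}(\bz+[0,1]^d)$ with $\bz\in\Z^d$. It splits into $M^d$ cubes of level $n+1$, and its diameter for $\|\cdot\|$ is at most $M^{-n}$. We write $3B$ for the cube concentric with $B$ and three times as wide.

\subsection{Regular steps}

\begin{lemma}\label{lem:regular}
Every cube $B$ of level $n$ contains $M^d/2$ cubes of level $n+1$ all of whose points $\bx$ satisfy
\[
q^{1/d}\dist{q\bx}\geq\gamma\qquad\text{for }Q_n\leq q<Q_{n+1}.
\]
\end{lemma}

\begin{proof}
The cube $3B$ has volume $(3/M)^dQ_{n+1}^{-d-1}\leq1/(d!\,Q_{n+1}^{d+1})$. By the Simplex Lemma, its rational points with denominator less than $Q_{n+1}$ lie on a hyperplane $H$. After permuting coordinates, $H$ has equation $x_d=b+\sum_{i<d}b_ix_i$ with all $|b_i|\leq1$.

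Let $B'\subset B$ have level $n+1$, centre $\bz$ and side $\ell=M^{-n-3}$. If $3B'$ meets $H$, then $|z_d-b-\sum_{i<d}b_iz_i|\leq3d\ell/2$. This happens for at most $3d+1\leq M/2$ of the $M$ cubes in each column parallel to the last axis. So $3B'$ misses $H$ for at least $M^d/2$ choices of $B'$.

For such a $B'$, the cube $3B'\subset3B$ contains no $\bp/q$ with $q<Q_{n+1}$. Hence, for $\bx\in B'$, $\bp\in\Z^d$ and $Q_n\leq q<Q_{n+1}$,
\[
q^{1/d}\|q\bx-\bp\|\geq Q_n^{1+1/d}\,\|\bx-\bp/q\|\geq M^n\cdot\ell/M=\gamma.\qedhere
\]
\end{proof}

\subsection{Exceptional steps}
With $c$ as in Lemma~\ref{lem:orchard}, put
\[
A:=\frac{4^d}{c\gamma^d}\geq1,\qquad\delta_M:=2\left(\frac{2M^2A}{\gamma}\right)^{d+1}.
\]
Given $\varepsilon>0$, choose an integer $R$ such that $\theta:=M^{-R/(d+1)}$ satisfies
\begin{equation}\label{eq:theta}
A\varepsilon\leq\theta\leq MA\varepsilon.
\end{equation}
By \eqref{eq:theta} there is $\varepsilon_M>0$ such that $0<\varepsilon<\varepsilon_M$ implies
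\begin{equation}\label{eq:small}
\theta^{d+1}\leq\varepsilon\leq\theta\leq\gamma/8.
\end{equation}
In particular $R\geq1$. We fix such an $\varepsilon$, and with it $R$ and $\theta$, for the rest of the proof.

\begin{lemma}\label{lem:exceptional}
Let $B$ be a cube of level $n$ whose centre $\ba$ satisfies
\begin{equation}\label{eq:ready}
\dist{q\ba}\geq\gamma Q_n^{-1/d}\qquad\text{for }1\leq q<Q_n.
\end{equation}
Then there are a cube $B'\subset B$ of level $n+R$ and an integer $q_0\geq Q_n$ such that every $\bx\in B'$ satisfies
\begin{align}
q_0^{1/d}\dist{q_0\bx}&\leq\varepsilon(1+\delta_M\varepsilon^d),\label{eq:upper}\\
q^{1/d}\dist{q\bx}&\geq\varepsilon\qquad\text{for }Q_n\leq q<Q_{n+R}.\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
Write $Q=Q_n$ and $\sigma=\gamma Q^{-1/d}$. Then $Q_{n+R}=\theta^{-d}Q$, and cubes of level $n+R$ have diameter at most
\[
h:=M^{-n-R}=\theta^{d+1}Q^{-1-1/d}\leq\varepsilon Q^{-1-1/d}.
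\]

\textit{Finding a rational point.}
Let $q_0$ be the least positive integer with $\dist{q_0\ba}<\sigma$, and take $\bp_0\in\Z^d$ with $\|q_0\ba-\bp_0\|<\sigma$. By \eqref{eq:ready}, and by Dirichlet's theorem with $K=\lceil M/\sigma\rceil\leq2M/\sigma$,
\begin{equation}\label{eq:q0}
Q\leq q_0\leq(2M/\gamma)^dQ.
\end{equation}
Every nonzero vector $\bw$ of the lattice $\Lambda=\Z^d+\Z\,\bp_0/q_0$ has norm at least $\sigma/2$. Indeed, up to sign $\bw=k\bp_0/q_0-\bp$ with $\bp\in\Z^d$ and $0\leq k\leq q_0/2$. If $k=0$ then $\|\bw\|\geq1/M\geq\sigma$. Otherwise, the minimality of $q_0$ gives
\[
\|\bw\|\geq\|k\ba-\bp\|-\frac{k}{q_0}\|q_0\ba-\bp_0\|\geq\frac{\sigma}{2}.
\]

\textit{Choosing the cube.}
By \eqref{eq:small} we may apply Lemma~\ref{lem:orchard} with $\lambda=\sigma/2$ and $\rho=2\theta Q^{-1/d}$. By \eqref{eq:theta},
\[
c\lambda^d\rho^{1-d}=2A^{-1}\theta^{1-d}Q^{-1/d}\geq2\varepsilon\theta^{-d}Q^{-1/d}.
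\]
So we obtain a unit vector $\bu$ with
\begin{equation}\label{eq:sight}
\|\bw+t\bu\|\geq2\theta Q^{-1/d}\qquad\text{for }\bw\in\Lambda\setminus\{0\},\quad0\leq t\leq2\varepsilon\theta^{-d}Q^{-1/d}.
\end{equation}
Put
\[
\tau:=\varepsilon q_0^{-1-1/d}+h\leq2\varepsilon Q^{-1-1/d},
\]
and let $B'$ be a cube of level $n+R$ containing $\bp_0/q_0+\tau\bu$. Every $\bx\in B'$ has the form
\[
\bx=\frac{\bp_0}{q_0}+\tau\bu+\be,\qquad\|\be\|\leq h.
\]
Therefore $\|\bx-\ba\|\leq\sigma/Q+\tau+h\leq(\gamma+3\varepsilon)M^{-n}\leq2M^{-n-4}$. It follows that $|\bx-\ba|\leq2M^{-n-3}\leq\frac12M^{-n-2}$, and so $B'\subset B$.

\textit{Checking the two bounds.}
By \eqref{eq:q0} and \eqref{eq:theta},
\[
q_0^{1/d}\|q_0\bx-\bp_0\|\leq q_0^{1+1/d}(\tau+h)
=\varepsilon+2\theta^{d+1}(q_0/Q)^{1+1/d}\leq\varepsilon+\delta_M\varepsilon^{d+1},
\]
which gives \eqref{eq:upper}. For \eqref{eq:lower}, let $Q\leq q<\theta^{-d}Q$ and $\bp\in\Z^d$, and write
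\[
q\bx-\bp=\bw+q\tau\bu+q\be,\qquad\bw=q\bp_0/q_0-\bp\in\Lambda.
\]
If $\bw\neq0$, then \eqref{eq:sight} applies with $t=q\tau$. Since $qh\leq\theta Q^{-1/d}$, we get
\[
\|q\bx-\bp\|\geq2\theta Q^{-1/d}-qh\geq\theta Q^{-1/d}\geq\varepsilon q^{-1/d}.
\]
If $\bw=0$, then $q\ba-\bp=(q/q_0)(q_0\ba-\bp_0)$, so the minimality of $q_0$ forces $q\geq q_0$. In this case
\[
q^{1/d}\|q\bx-\bp\|\geq q_0^{1+1/d}(\tau-h)=\varepsilon.\qedhere
\]
\end{proof}

\subsection{The limit set}
Call a cube of level $m$ \textit{safe} if $q^{1/d}\dist{q\bx}\geq\varepsilon$ for all its points $\bx$ and all $1\leq q<Q_m$. Every cube of level $0$ is safe, since $Q_0=1$. Take any $N\in\N$ with $\varepsilon M^{N/(d+1)}\geq\gamma$, and put
\[
J:=(M^d/2)^N,\qquad L:=N+R.
\]

Start with a safe cube of level $m$, and apply Lemma~\ref{lem:regular} at $N$ successive levels. This gives $J$ subcubes of level $n=m+N$, whose points satisfy
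\[
\dist{q\bx}\geq
\begin{cases}
\varepsilon q^{-1/d}\geq\varepsilon Q_m^{-1/d}\geq\gamma Q_n^{-1/d}&\text{if }1\leq q<Q_m,\\
\gamma q^{-1/d}\geq\gamma Q_n^{-1/d}&\text{if }Q_m\leq q<Q_n.
\end{cases}
\]
These subcubes are therefore safe, as $\gamma\geq\varepsilon$, and their centres satisfy \eqref{eq:ready}. Apply Lemma~\ref{lem:exceptional} to each of them. By \eqref{eq:lower} we obtain $J$ distinct safe cubes of level $m+L$, which we call the \textit{children} of the original cube. On each child, \eqref{eq:upper} holds for some $q_0\geq Q_m$.

Iterate this from one cube of level $0$. The $j$th generation consists of $J^j$ distinct cubes of level $jL$. Let $\cK$ be the compact set of points that lie in a cube of every generation. Each $\bx\in\cK$ satisfies $q^{1/d}\dist{q\bx}\geq\varepsilon$ for all $q\geq1$, and satisfies \eqref{eq:upper} for arbitrarily large $q_0$. Thus
\[
\cK\subseteq S(\varepsilon,\delta_M).
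\]

Let $\mu$ be the law of the point of $\cK$ obtained by choosing a child uniformly at random in each generation. Define $s$ by $J=M^{Ls}$. Let $U$ be a small ball with diameter $r$ in the supremum norm, and choose $j$ with $M^{-(j+1)L-2}\leq r<M^{-jL-2}$. Then $U$ meets at most $2^d$ cubes of level $jL$, so
\[
\mu(U)\leq2^dJ^{-j}=2^dM^{-jLs}\leq2^dM^{(L+2)s}r^s.
\]
The Mass Distribution Principle gives
\[
\dimh S(\varepsilon,\delta_M)\geq s=\frac{N}{N+R}\left(d-\frac{\log2}{\log M}\right).
\]
Neither $R$ nor $\delta_M$ depends on $N$. Letting $N\to\infty$ proves Theorem~\ref{thm:base}, and with it Theorem~\ref{main}.\qed

\end{document}
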